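\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}{Hypothesis}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Tunneling time of path integral Monte Carlo]{Tunneling time of path integral Monte Carlo for permutation symmetric Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider path integral Monte Carlo for $n$ spins in a transverse field, with an energy that is an arbitrary function of the Hamming weight. For a resonant double well at low temperature, we prove that the mixing time from warm starts is $\Delta^{-2}$ up to polynomial factors, where $\Delta$ is the tunneling splitting. This is the law predicted by Isakov et al. We also prove that simulated quantum annealing follows the adiabatic algorithm for every such energy, in time polynomial in $n$, the size of the energy and the inverse gap. This was known for the spike barrier. Both results rest on an exact divergence formula, with a positive and pointwise bounded current, for the excursions of a birth and death chain.
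\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq2$, let $f:\{0,\dots,n\}\to\mathbb R$ be any function and let $\Gamma>0$. On the cube $Q=\{0,1\}^n$ we write $|z|$ for the Hamming weight and $d$ for the Hamming distance. We consider the operator on $\ell^2(Q)$
\[
H=f(|z|)-\Gamma\sum_{i=1}^nX_i,
\]
where $X_i$ flips the $i$-th coordinate. Given an inverse temperature $\beta$ and an integer $L$, put $\eps=\beta/L$ and $\theta=\tanh(\eps\Gamma)$. The Trotter formula \cite{Su} leads to the following probability on the set $\Omega$ of loops $z:\mathbb Z/L\mathbb Z\to Q$:
\begin{equation}\label{mu}
\mu(z)\ \propto\ \prod_t e^{-\eps f(|z_t|)}\,\theta^{d(z_t,z_{t+1})}.
\end{equation}

For a probabilist, $\mu$ is an Ising model made of $n$ rings of length $L$, called worldlines. Path integral Monte Carlo (PIMC) samples it with one of two standard chains. The \emph{Metropolis chain} proposes each single spin flip $z\to z'$ with probability $1/(2nL)$ and accepts it with probability $\min(1,\mu(z')/\mu(z))$. The \emph{worldline chain} picks a worldline uniformly and resamples it from its conditional law. Throughout, $\T$ denotes either kernel. Both are reversible with nonnegative spectrum. The Dirichlet form of the first is
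\[
\cE(F)=\frac1{2nL}\sum_{\{z,z'\}}\min(\mu(z),\mu(z'))\,|F(z)-F(z')|^2,
\]
the sum being over pairs that differ in one spin. That of the second is at least $\cE$, since the mean conditional variance in a worldline dominates that in any of its spins.

For quantum optimization, $H$ is the basic model of tunneling through a barrier. Quantum annealing follows the ground state of $sf-(1-s)\sum X_i$ as $s$ goes from $0$ to $1$. For some $f$ it is exponentially faster than classical annealing \cite{FGG,Re}. Running PIMC along the same path gives a classical algorithm, simulated quantum annealing (SQA), which makes no use of the symmetry of $f$. The question is whether this algorithm tunnels as well as the quantum system does.

\medskip

Two predictions have been made. First, Isakov et al.\ \cite{Is} found, from simulations and an instanton argument, that PIMC crosses a double well in time of order $\Delta^{-2}$, where $\Delta$ is the tunneling splitting. Jiang et al.\ \cite{Ji} derived the same exponent for mean-field models by instanton calculus and Kramers' theory. These derivations locate a saddle point in path space and do not prove a bound on the mixing time. See also \cite{Sh} for recent work on instantons and classical optimization.

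Second, SQA is expected to be efficient for symmetric barriers whenever the gap is inverse polynomial. Brady and van Dam \cite{BvD} gave numerical evidence. Crosson and Harrow \cite{CH} proved it for the Hamming weight with a spike, in the range where the gap is bounded below. They sketched the statement for barriers of general shape and left it open. Bergamaschi \cite{Be} treated the remaining spikes with inverse polynomial gap. Both proofs compare $\mu$ with the product measure obtained by removing the spike, and no such comparison is available for general $f$. Without symmetry there are obstructions to both predictions \cite{Ha,AA}.

We prove both predictions, at low temperature, in the following range of parameters. Here and below, $N_0$ and $C$ denote absolute constants, and $C$ may change from line to line.

\begin{hyp}\label{h1}
There is $N\geq N_0$ such that
\[
\max\big(n,\|f\|_\infty,\Gamma,\Gamma^{-1}\big)\leq N,\qquad \beta\geq N^{12},\qquad \beta^8\leq L\leq e^N.
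\]
\end{hyp}

The case to keep in mind is the one where $N$, $\beta$ and $L$ are powers of $n$. Let $E_0<E_1<\dots<E_n$ be the eigenvalues of $H$ on functions of $|z|$, and let $\psi_k$ be normalized real eigenfunctions, with $\psi_0>0$. We set $\Delta=E_1-E_0$ and
\[
\pi_k(x)=\sum_{|z|=x}\psi_k(z)^2,\qquad \cZ=\sum_ke^{-\beta(E_k-E_0)},\qquad g(x)=\frac1\cZ\sum_ke^{-\beta(E_k-E_0)}\pi_k(x).
\]
Thus $g$ is the thermal law of the Hamming weight in the symmetric sector. Our first result makes no assumption on the gap or on the number of wells.

\begin{theorem}\label{t1}
Assume Hypothesis \ref{h1}. Let $I\subset\{0,\dots,n\}$ be a nonempty interval and $g_I=\min_Ig$. Then, for all $F:\Omega\to[-1,1]$,
\[
\Var_\mu(F)\leq L^Cg_I^{-2}\,\cE(F)+C\big(g(I^c)+\beta^{-5}\big).
\]
\end{theorem}

The exponent $2$ is sharp, as the case of a double well shows.

\begin{hyp}\label{h2}
We have $\Delta\leq1/L$, $E_2-E_0\geq1/N$ and $|\psi_1|\leq N\psi_0$.
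\end{hyp}

The first two conditions say that there is an isolated doublet. The third says that the wells are at resonance. It follows from the other two when $f(x)=f(n-x)$, as in the Curie--Weiss model of \cite{Is}; see Remark \ref{res}, which also covers avoided crossings. Let $t_{\rm mix}$ be the least $t$ such that $\|\nu\T^t-\mu\|_{TV}\leq1/4$ for every probability $\nu\leq3\mu$.

\begin{theorem}\label{t2}
Under Hypotheses \ref{h1} and \ref{h2},
\[
L^{-C}\Delta^{-2}\leq t_{\rm mix}\leq L^C\Delta^{-2}.
\]
\end{theorem}

In particular, if $L$ is polynomial in $n$ and $\Delta=e^{-(c+o(1))n}$, then $t_{\rm mix}=e^{(2c+o(1))n}$. The lower bound is obtained by starting from $\mu$ conditioned on one well.

We turn to annealing. Let $H(s)=sf-(1-s)\sum X_i$, and let $\mu_s$, $\T_s$, $\Delta(s)$ and $\psi_{0,s}$ be the associated objects. Put $r=\lceil\beta N^5\rceil$ and $s_k=(1-1/N)k/r$. SQA starts from $\mu_0$, which is a product of Ising rings and is easy to sample. It then runs $\T_{s_k}$ for $t$ steps, successively for $k=1,\dots,r$.

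\begin{theorem}\label{t3}
Assume Hypothesis \ref{h1} with $\Gamma=1$, and $\beta\Delta(s)\geq N^2$ for $0\leq s\leq1-1/N$. If $t\geq L^C$, then after each stage $k$ the law of the slice $z_0$ is within $C/\beta$ of $\psi_{0,s_k}^2$ in total variation.
\end{theorem}

\begin{corollary}\label{c1}
Let $f$ be any function with $\Delta_*=\min_{0\leq s\leq1}\Delta(s)>0$. For suitable $\beta$ and $L$, SQA finds a minimizer of $f(|z|)$ with probability at least $9/10$ in at most $(n+\|f\|_\infty+\Delta_*^{-1})^C$ steps.
\end{corollary}

\begin{remark}
The exponents hidden in $C$ are large, and for the spike our running time is worse than those of \cite{CH,Be}. We do not treat fixed $\beta$, which is the setting of the simulations in \cite{Is}, nor the open boundary conditions also considered there.
\end{remark}

We write $a\lesssim b$ for $a\leq L^Cb$. The constants in $O(\cdot)$ are absolute. We take $N_0$ large compared with all these constants.

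\medskip

The main step concerns an arbitrary birth and death chain $p$ on $\{0,\dots,n\}$, and we state it separately. A path from $x$ is coded by its increments, which form a word $y$ in the letters $+,0,-$. We write $|y|$ for its length and $\rho(y)$ for its probability. The word is \emph{closed} if the path ends at $x$. A \emph{reduction} deletes a letter $0$, or replaces a factor $+-$ or $-+$ by $0$. It lowers the length by one.

\begin{theorem}\label{t4}
Assume that $p$ is irreducible, that $p(i,i)\geq1/2$ for all $i$, and that $n\leq L$. Fix $x$. To each closed word $y$ of length $L$ one can attach a random sequence of reductions $y=y_L\to y_{L-1}\to\dots\to y_0=\emptyset$ such that, for every $k$ and every closed word $v$ of length $k$,
\[
\sum_{|y|=L}\rho(y)\,\Prob_y(y_k=v)\leq50L^6\rho(v).
\]
\end{theorem}

The point is that the constant depends neither on $p$ nor on $x$, which may be the top of an exponentially high barrier. For uniform Dyck paths, growth rules of this type are known \cite{LW,BC}. They were used to build canonical paths, by shrinking one word while growing another, by Bravyi et al.\ \cite{BC} and by Caraceni and Stauffer \cite{CS}. We borrow that device in Proposition \ref{bridge}. See \cite{Fl} for further homogeneous models. The weights here depend arbitrarily on the height. Our proof writes the excursion law minus the empty word as an exact divergence, and it is modelled on Williams' decomposition of an excursion at its maximum \cite{Wi}.

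Section \ref{s2} relates $\mu$ to a birth and death chain. Section \ref{s3}, which can be read independently, proves Theorem \ref{t4}. Theorem \ref{t1} is deduced in Section \ref{s4}, and the remaining statements in Section \ref{s5}.

\section{Structure of the path measure and first estimates}\label{s2}

Hypothesis \ref{h1} is in force in Sections \ref{s2}, \ref{s4} and \ref{s5}. It gives $\beta\eps N^5\leq\beta^{-5}$. Write $\psi=\psi_0$, $\pi=\pi_0$, $H_0=H-E_0$ and $V=f-E_0$. Then $0\leq H_0\leq4N^2$. The equation $H_0\psi=0$ reads
\[
\Gamma\sum_{d(z,z')=1}\frac{\psi(z')}{\psi(z)}=V(z).
\]
Hence $0<V\leq3N^2$, and
\begin{equation}\label{psi}
N^{-4}\leq\frac{\psi(z')}{\psi(z)}\leq N^4\quad\text{if }d(z,z')=1,\qquad \min_Q\psi^2\geq e^{-9N\log N}.
\end{equation}

The matrix $P=1-\eps\psi^{-1}H_0\psi$ is a Markov kernel on $Q$. Under $P$, the Hamming weight is a birth and death chain $p$, reversible for $\pi$, with
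\begin{equation}\label{p}
p(x,x)\geq1/2,\qquad p(x,x\pm1)\geq\eps N^{-5}\geq1/L.
\end{equation}
Its eigenvalues are the numbers $1-\eps(E_k-E_0)\in[1/2,1]$. Therefore
\begin{equation}\label{rhox}
\rho_x:=p^L(x,x)=(1+O(\beta^{-5}))\,\cZ g(x).
\end{equation}
Note also that $1\leq\cZ\leq n+1$ and $g\geq\pi/(n+1)\geq e^{-10N\log N}$. With $c_x=\pi(x)p(x,x+1)/\eps$ for $x<n$, we have, for every function $u$ of $|z|$,
\begin{equation}\label{cond}
\langle u\psi,H_0u\psi\rangle=\sum_xc_x|u(x+1)-u(x)|^2,\qquad N^{-5}\pi(x)\leq c_x\leq3N^2\pi(x).
\end{equation}

To recover the spins from the Hamming weight, we use coalescing random maps, in the manner of Propp and Wilson \cite{PW}. Let $Q_x=\{|z|=x\}$, and let $\sigma$ be a uniform random ordering of the coordinates. For $|x-x'|\leq1$, define $\Phi_{x,x',\sigma}:Q_x\to Q_{x'}$ as follows. It is the identity if $x'=x$. It flips the first $0$ in the order $\sigma$ if $x'=x+1$, and the first $1$ if $x'=x-1$. By symmetry,
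\begin{equation}\label{maps}
P(z,z')=p(x,x')\,\Prob(\Phi_{x,x',\sigma}(z)=z'),\qquad z\in Q_x,\ z'\in Q_{x'}.
\end{equation}

\begin{lemma}\label{coal}
These maps do not increase $d$. If $x'\neq x$, two given points of $Q_x$ at distance $2$ have the same image with probability at least $N^{-2}$. Moreover, $H_0\geq N^{-7}$ on the orthogonal complement of the symmetric functions.
\end{lemma}

\begin{proof}
Take $x'=x+1$, the other case being symmetric. Let $z,z'\in Q_x$ differ exactly at $i$ and $j$. If a common zero precedes both $i$ and $j$, the two points flip the same coordinate. Otherwise one of them flips $i$ or $j$, and the other flips the remaining one or a common zero. In all cases the images are at distance at most $2$. They coincide if $i,j$ come first in $\sigma$. Any two points of $Q_x$ are joined by a geodesic of such pairs, so the first two claims follow.

Let $\ell(u)$ be the maximum of $|u(z)-u(z')|$ over pairs of equal weight at distance $2$. By \eqref{p} and \eqref{maps}, $\ell(Pu)\leq(1-\eps N^{-7})\ell(u)$. If $v$ is an eigenfunction of $H_0$ orthogonal to the symmetric functions, then $u=v/\psi$ is an eigenfunction of $P$ with $\ell(u)>0$. This gives the last claim.
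\end{proof}

Let $J(z)=\sum_td(z_t,z_{t+1})$ and $J_0=\beta N^3$. Call a loop \emph{simple} if each step flips at most one coordinate. We compare three weights on $\Omega$:
\[
m(z)=\prod_te^{-\eps V(z_t)}\theta^{d(z_t,z_{t+1})},\quad m_0(z)=\prod_te^{-\eps H_0}(z_t,z_{t+1}),\quad m_1(z)=\prod_tP(z_t,z_{t+1}).
\]
The first is proportional to $\mu$. The third equals $\prod_t(1-\eps H_0)(z_t,z_{t+1})$ and is supported on simple loops.

\begin{lemma}\label{comp}
\begin{enumerate}[i)]
\item If $J(z)\leq J_0$, then $m_0(z)=(1+O(\beta^{-5}))m(z)$. The same holds for $m_1(z)$ if $z$ is also simple.
\item The three weights are at most $2(\eps\Gamma)^{J(z)}$, and $\sum_{J(z)>J_0}(\eps\Gamma)^{J(z)}\leq e^{-\beta}$.
\item Their total masses are $(1+O(\beta^{-5}))\cZ$, and $\|\mu-m_i/\cZ\|_{\ell^1}=O(\beta^{-5})$ for $i=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a step that does not move, the three factors are $1-\eps V+O(\eps^2N^4)$. Since $0\leq V\leq3N^2$, the Trotter formula gives
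\[
e^{-3\eps N^2}\leq\frac{e^{-\eps H_0}(z,z')}{\cosh(\eps\Gamma)^n\,\theta^{d(z,z')}}\leq1.
\]
So, for a step that moves, the factors of $m$ and $m_0$ agree up to $1+O(\eps N^2)$. If the step has size one, they also agree with $\eps\Gamma$ to this accuracy. As $L\eps^2N^4+J_0\eps N^2=O(\beta^{-5})$, we obtain i). The first part of ii) follows from the same bounds. For the second part,
\[
\sum_{J(z)>J_0}(\eps\Gamma)^{J(z)}\leq2^{-J_0}\sum_z(2\eps\Gamma)^{J(z)}\leq2^{n-J_0}(1+2\eps\Gamma)^{nL}\leq e^{-\beta}.
\]
By Lemma \ref{coal}, the masses $\Tr e^{-\beta H_0}$ and $\Tr(1-\eps H_0)^L$ of $m_0$ and $m_1$ are $(1+O(\beta^{-5}))\cZ$. By i) and ii), $m$ and $m_0$ are $O(\beta^{-5}\cZ)$-close in $\ell^1$. Finally, $m\geq(1-O(\beta^{-5}))m_1$ on $\{J\leq J_0\}$ and the masses agree, so the same is true of $m$ and $m_1$.
\end{proof}

A \emph{profile} is a map $w:\mathbb Z/L\mathbb Z\to\{0,\dots,n\}$ with $|w_{t+1}-w_t|\leq1$. Its weight is $\rho(w)=\prod_tp(w_t,w_{t+1})$. From now on $\sigma=(\sigma_t)$ is a family of independent uniform orderings, and $\Phi_t=\Phi_{w_t,w_{t+1},\sigma_t}$. We call $(w,\sigma)$ \emph{regular} if the composition of any $L-2$ consecutive maps $\Phi_t$ is constant. There is then a unique loop $Z=Z(w,\sigma)$ with $Z_t\in Q_{w_t}$ and $Z_{t+1}=\Phi_t(Z_t)$ for all $t$. Put
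\[
\widehat m(z)=\sum_w\rho(w)\,\Prob\big((w,\sigma)\text{ is regular and }Z(w,\sigma)=z\big).
\]

\begin{lemma}\label{reg}
We have $\sum_w\rho(w)\Prob((w,\sigma)\text{ is not regular})\leq e^{-N^3}$, and $\|\mu-\widehat m/\cZ\|_{\ell^1}=O(\beta^{-5})$.
\end{lemma}

\begin{proof}
By \eqref{p}, the number of jumps of the chain $p$ in $L$ steps dominates a binomial variable of mean $\beta N^{-5}\geq N^7$. So the profiles with fewer than $N^6$ jumps have total weight at most $(n+1)e^{-N^7/8}$. For any other profile, Lemma \ref{coal} and a union bound show that regularity fails with probability at most $L4^n(1-N^{-2})^{N^6-2}$. This proves the first claim.

By \eqref{maps}, if $z$ is simple with profile $w$, then $m_1(z)=\rho(w)\Prob(z_{t+1}=\Phi_t(z_t)\text{ for all }t)$. There are never more than $2^n$ such closed orbits. Hence $\widehat m\leq m_1$, and their masses differ by at most $2^ne^{-N^3}$. We conclude with Lemma \ref{comp}.
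\end{proof}

\section{Divergence structure of the excursion law}\label{s3}

This section proves Theorem \ref{t4}. The \emph{blocks at level $i$} are the word $0$ and, if $i<n$, the words $+\,b_1\cdots b_k\,-$, where $k\geq0$ and the $b_l$ are blocks at level $i+1$. They code the paths from $i$ that do not go below $i$, stopped at their first return.

Let $\zeta=e^{-1/L}$ and $\widetilde\rho(y)=\zeta^{|y|}\rho(y)$. Let $q_i$ be the total $\widetilde\rho$-weight of the blocks at level $i$, and let $\lambda_i=\widetilde\rho/q_i$ be their normalized law. We multiply functions on words by concatenation. We write $[y]$ for the Dirac mass at $y$, so that $[\emptyset]=1$. All identities below are meant coefficient by coefficient, and each coefficient is a finite sum. For some $\gamma_i$,
\begin{equation}\label{rec}
\lambda_i=(1-\gamma_i)[0]+\gamma_i\,[+]\,G_{i+1}\,[-],\qquad G_j=(1-q_j)\sum_{k\geq0}(q_j\lambda_j)^k,
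\end{equation}
with $\gamma_n=0$. Since $q_i\leq\zeta$ and $p(i,i)\geq1/2$,
\begin{equation}\label{qg}
1-q_i\geq\frac1{2L},\qquad1-\gamma_i\geq\frac12.
\end{equation}
Moreover $G_j\leq\widetilde\rho$, so the mean length of a word under $G_j$ is at most $\sum_tt\zeta^t\leq L^2$.

A reduction $\alpha$ of a block $b$ will mean the choice of an occurrence of $0$ or of $+-$ in $b$. The result $b'$ is a block at the same level, or the empty word. We put $\partial\alpha=[b]-[b']$. Our aim is to write $\lambda_x-1=\sum\Theta_\alpha\,\partial\alpha$ with $0\leq\Theta_\alpha\leq K\lambda_x(b)$, where $K=4L^4$. The following stronger property passes from one level to the next with no loss in $K$.

\begin{definition}
Let $\kappa\geq0$. A \emph{$\kappa$-erosion} of $\lambda_i$ consists of nonnegative functions $\lambda^s$, $0<s<1$, on the blocks at level $i$, and of finite nonnegative measures $j_\alpha$ on $(0,1]$, indexed by their reductions, such that
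\begin{gather}
\int_0^1\lambda^s\,ds=\lambda_i,\qquad\lambda^s=1+\sum_\alpha j_\alpha((s,1])\,\partial\alpha,\label{E1}\\
\int_{(0,t]}s(1+\kappa s)\,j_\alpha(ds)\leq K\int_0^t\lambda^s(b)\,ds\label{E2}
\end{gather}
for all $t\leq1$ and every reduction $\alpha$ of a block $b$. We set $\lambda^1=1$.
\end{definition}

\begin{lemma}\label{step}
Let $i<n$, $q=q_{i+1}$, $\gamma=\gamma_i$ and $0\leq\kappa\leq L^3$. Put $\kappa'=\frac q{1-q}(1+\gamma\kappa)$. If $\lambda_{i+1}$ has a $\kappa'$-erosion, then $\lambda_i$ has a $\kappa$-erosion.
\end{lemma}

\begin{proof}
Let $(\lambda^s,j_\alpha)$ be the given erosion. One may think of each block as carrying a mark $s$. We shall split a sequence of blocks at its smallest mark.

\medskip
\textbf{Step 1: the family.} For $0\leq s\leq1$, set
\[
\Lambda_s=\int_s^1\lambda^r\,dr,\qquad R_s=(1-q\Lambda_s)^{-1},\qquad a(s)=1-q+qs,\qquad u(s)=\frac{qs}{a(s)},
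\]
and for $s>0$ set $\nu_s=a(s)^2R_s\lambda^sR_s$. We have $R_s'=-qR_s\lambda^sR_s$ almost everywhere, and $u'=q(1-q)/a^2$. Therefore
\begin{equation}\label{mass}
\int_0^t\nu_s\,du(s)=(1-q)(R_0-R_t).
\end{equation}
For $t=1$ this is $G_{i+1}-(1-q)$. Also $\nu_1=1$ and $u(1)=q$.

\medskip
\textbf{Step 2: the current.} Integration by parts gives
\[
M_s:=-\int_{(s,1]}a(r)\,d\lambda^r=a(s)\lambda^s-(1-q\Lambda_s).
\]
Hence $aR\lambda^sR-R=RMR$, where we omit the index $s$ on $R$ and $M$. As $a$ and $R$ are continuous, the product rule yields
\begin{align*}
-d\nu_s&=a^2R(-d\lambda^s)R+2aq\big(aR\lambda^sR\lambda^sR-R\lambda^sR\big)\,ds\\
&=a^2R(-d\lambda^s)R+aq\big(RMR\lambda^sR+R\lambda^sRMR\big)\,ds.
\end{align*}
We now substitute $-d\lambda^s=\sum j_\alpha(ds)\,\partial\alpha$, both in the first term and in $M$. This gives $-d\nu_s=\sum\widehat j_{\widehat\alpha}(ds)\,\partial\widehat\alpha$, where $\widehat\alpha$ runs over the reductions $\alpha$ of one block $b_l$ in a sequence $y=b_1\cdots b_k$. Explicitly, with $\Pi(s)=\prod_{l'\neq l}\Lambda_s(b_{l'})$,
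\begin{equation}\label{cur}
\widehat j_{\widehat\alpha}(ds)=q^{k-1}\Big(a(s)^2\,\Pi(s)\,j_\alpha(ds)-a(s)\,\Pi'(s)\int_{(s,1]}a(r)\,j_\alpha(dr)\,ds\Big).
\end{equation}
This is a finite nonnegative measure, because $\Pi$ is nonincreasing.

\medskip
\textbf{Step 3: the bound.} Put $\phi(s)=s(1+\kappa's)$. The choice of $\kappa'$ gives
\[
u(1+\gamma\kappa u)=q(1-q)\,\phi/a^2.
\]
Since $\phi/a$ is increasing, $\phi(s)a(r)/a(s)\leq\phi(r)$ for $s<r$. Using \eqref{cur} and Fubini's theorem, we get
\begin{align*}
\int_{(0,t]}u(1+\gamma\kappa u)\,d\widehat j_{\widehat\alpha}
&\leq(1-q)q^k\int\phi(r)\Big(\Pi(r)\mathbf 1_{r\leq t}+\Pi(0)-\Pi(r\wedge t)\Big)j_\alpha(dr)\\
&=(1-q)q^k\int\phi(r)\Big(\Pi(0)-\Pi(t)+\Pi(t)\mathbf 1_{r\leq t}\Big)j_\alpha(dr).
\end{align*}
We apply \eqref{E2} on $(0,1]$ and on $(0,t]$, and then \eqref{mass}. This gives
\begin{equation}\label{bound}
\int_{(0,t]}u(1+\gamma\kappa u)\,d\widehat j_{\widehat\alpha}\leq K(1-q)q^k\big(\Pi(0)\Lambda_0(b_l)-\Pi(t)\Lambda_t(b_l)\big)=K\int_0^t\nu_s(y)\,du(s).
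\end{equation}

\medskip
\textbf{Step 4: the next level.} Define
\[
\widehat\lambda^{\gamma u(s)}=[+]\,\nu_s\,[-]\quad(0<s<1),\qquad\widehat\lambda^t=[+-]\quad(\gamma q\leq t<\gamma),\qquad\widehat\lambda^t=[0]\quad(\gamma\leq t<1).
\]
To a reduction inside $+\,y\,-$ we assign the image of $\widehat j_{\widehat\alpha}$ under $s\mapsto\gamma u(s)$. To $+-\to0$ we assign the unit mass at $\gamma$, and to $0\to\emptyset$ the unit mass at $1$. Then \eqref{E1} follows from \eqref{rec}, \eqref{mass} and Step 2. For the inner reductions, \eqref{E2} is \eqref{bound} multiplied by $\gamma$. For the two others it reads
\[
\gamma(1+\kappa\gamma)\leq K\gamma(1-q)\qquad\text{and}\qquad1+\kappa\leq K(1-\gamma).
\]
Both inequalities hold by \eqref{qg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\bar q_i=q_i/(1-q_i)$. Define $\kappa_x=0$ and $\kappa_{i+1}=\bar q_{i+1}(1+\gamma_i\kappa_i)$, so that
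\[
\kappa_i=\sum_{j=x+1}^i\bar q_j\gamma_j\bar q_{j+1}\cdots\gamma_{i-1}\bar q_i.
\]
The $j$-th term is the mean number of blocks at level $i$ inside a word of law $G_j$. It is at most the mean length, so $\kappa_i\leq nL^2\leq L^3$. The law $\lambda_n=[0]$ has a $\kappa_n$-erosion, given by $\lambda^s=[0]$ and the unit mass at $1$. By Lemma \ref{step} and downward induction, $\lambda_x$ has a $0$-erosion. Put $\Theta_\alpha=\int s\,j_\alpha(ds)$. Integrating \eqref{E1} in $s$ and using \eqref{E2}, we obtain
\begin{equation}\label{div}
\lambda_x-1=\sum_\alpha\Theta_\alpha\,\partial\alpha,\qquad0\leq\Theta_\alpha\leq K\lambda_x(b).
\end{equation}

Let $o(b)\leq K|b|\lambda_x(b)$ be the sum of $\Theta_\alpha$ over the reductions of $b$. By \eqref{div}, $o(b)\geq\lambda_x(b)>0$. Consider the Markov chain that applies the reduction $\alpha$ to $b$ with probability $\Theta_\alpha/o(b)$, and let $S$ be its kernel on blocks. Then \eqref{div} says that $o=\lambda_x+oS$. Hence $\sum_k\lambda_xS^k\leq o$. Started from $\lambda_x$, the chain therefore visits $b$ with probability at most $K|b|\lambda_x(b)$.

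The same construction applies below $x$. Call \emph{piece} a closed word that returns to $x$ only at its end. We reduce a piece with the upper chain if it is $0$ or lies above $x$, and with the lower chain otherwise. For every piece $b$,
\[
\sum_{b_*\text{ piece}}\widetilde\rho(b_*)\,\Prob_{b_*}(\text{the chain visits }b)\leq2K|b|\,\widetilde\rho(b).
\]

Given a closed word $y$, we reduce its pieces to $\emptyset$ one after the other, from the left. Let $v=bv'$ be a nonempty closed word with first piece $b$. If $y_k=v$, then $y=y''b_*v'$, where $y''$ is closed and the chain started from $b_*$ visits $b$. Since $\sum\widetilde\rho(y'')\leq(1-\zeta)^{-1}\leq2L$,
\[
\sum_{|y|=L}\rho(y)\Prob_y(y_k=v)\leq\zeta^{-L}\cdot2L\cdot2KL\,\widetilde\rho(v)\leq50L^6\rho(v).
\]
For $v=\emptyset$ the left side is at most $1$.
\end{proof}

\section{Comparison of Dirichlet forms and the Poincar\'e inequality}\label{s4}

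Fix $F:\Omega\to[-1,1]$ and put $\cE_*=\cE(F)+e^{-N^3}$. Let $F(w,\sigma)=F(Z(w,\sigma))$ if $(w,\sigma)$ is regular, and $F(w,\sigma)=0$ otherwise. Set $\bar F(w)=\E F(w,\sigma)$ and
\[
A(w)=\max|\bar F(w)-\bar F(w')|^2,
\]
where $w'$ runs over the profiles that differ from $w$ at no more than one time. By \eqref{p}, such profiles satisfy $\rho(w)\leq L^2\rho(w')$.

\subsection{From spins to profiles}

\begin{lemma}\label{spin}
We have $\sum_w\rho(w)\big(\Var_\sigma F(w,\sigma)+A(w)\big)\lesssim\cE_*$.
\end{lemma}

\begin{proof}
Let $\sigma^t$ be $\sigma$ with $\sigma_t$ resampled. The Efron--Stein inequality \cite{St} states that
\[
\Var_\sigma F(w,\sigma)\leq\frac12\sum_t\E|F(w,\sigma)-F(w,\sigma^t)|^2.
\]
Together with Jensen's inequality, it reduces the lemma to the following bound for each $t$:
\begin{equation}\label{goal}
\sum_{w,w'}\rho(w)\,\E|F(w,\sigma)-F(w',\sigma^t)|^2\lesssim\cE_*.
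\end{equation}
Here $w'$ agrees with $w$ except possibly at time $t+1$. By Lemma \ref{reg}, the cases where one of the two pairs is not regular contribute $\lesssim e^{-N^3}$.

In the other cases, let $Z=Z(w,\sigma)$ and $Z'=Z(w',\sigma^t)$. These loops follow the same maps except at the steps $t$ and $t+1$. Regularity gives $Z_t=Z'_t$, and Lemma \ref{coal} then gives $d(Z_s,Z'_s)\leq4$ for all $s$. For $s=t+1,\dots,t+L-1$ in turn, we change $Z_s$ into $Z'_s$ one spin at a time. This takes at most $4L$ flips. So $|F(Z)-F(Z')|^2\leq4L\sum D(\xi)$, where $\xi$ runs over the loops met on the way, and $D(\xi)$ is the largest squared variation of $F$ under one flip of $\xi$.

Let $\xi$ be a loop met at stage $s$, and let $U=\{t,t+1,s-1,s\}$. Then:
\begin{itemize}
\item $|\xi_r|=w_r$ for $r\notin\{t+1,s\}$;
\item $\xi_{r+1}=\Phi_r(\xi_r)$ for $r\notin U$, where the $\Phi_r$ are the maps of $(w,\sigma)$;
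\item $d(\xi_r,\xi_{r+1})\leq5$ for $r\in U$.
\end{itemize}
By the first property, at most $(n+1)^3$ pairs $(w,w')$ are compatible with given $s$ and $\xi$. For each of them, \eqref{maps} and \eqref{psi} give
\[
\rho(w)\,\Prob(\xi\text{ is met at stage }s)\leq\prod_{r\notin U}P(\xi_r,\xi_{r+1})\leq N^{80}\prod_{r\notin U}(1-\eps H_0)(\xi_r,\xi_{r+1}).
\]
Since $\theta\geq1/L$, the missing factors of $m(\xi)$ are $\gtrsim1$. The step by step comparison in the proof of Lemma \ref{comp} shows that the right side is $\lesssim m(\xi)\lesssim\mu(\xi)$ when $J(\xi)\leq J_0$. In all cases it is $\lesssim(\eps\Gamma)^{J(\xi)}$. By Lemma \ref{comp} ii), the regular cases thus contribute $\lesssim\sum_\xi\mu(\xi)D(\xi)+e^{-\beta}$ to \eqref{goal}. One flip changes $\mu$ by a factor $\lesssim1$, so $\sum_\xi\mu(\xi)D(\xi)\lesssim\cE(F)$.
\end{proof}

\subsection{Profiles pinned at one point}

The profiles with $w_0=x$ are the closed words of length $L$ from $x$. Their total weight is $\rho_x$. Let $\bar F_x$ be the mean of $\bar F$ over them.

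\begin{proposition}\label{bridge}
For every $x$, we have $\sum_{w_0=x}\rho(w)|\bar F(w)-\bar F_x|^2\lesssim\cE_*/\rho_x$.
\end{proposition}

\begin{proof}
Let $y$ and $y'$ be closed words of length $L$, and take independent reduction sequences from Theorem \ref{t4}. The concatenations $v_k=y'_{L-k}\,y_k$ all have length $L$, and they join $v_L=y$ to $v_0=y'$. For every $k$ and $v$,
\begin{equation}\label{flow}
\sum_{y,y'}\rho(y)\rho(y')\,\Prob(v_k=v)\leq(50L^6)^2\rho(v).
\end{equation}

Say that $v'$ is \emph{close} to $v$ if it is obtained by the following three operations, each of them optional:
\begin{enumerate}[(a)]
\item replace a factor $+-$ or $-+$ by $00$;
\item move one letter $0$ to another position;
\item replace a factor $00$ by $+-$ or $-+$.
\end{enumerate}
Then $v_{k-1}$ is close to $v_k$. Each word is close to $\lesssim1$ words, and has $\lesssim1$ words close to it. Close words have the same weight up to a factor $\lesssim1$. Indeed, (a) and (c) alter two factors of $\rho$, and (b) replaces one factor $p(i,i)$ by another.

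Operations (a) and (c) change the profile at one time. Operation (b) is a succession of at most $L$ exchanges of the letter $0$ with a neighbor. Each exchange changes the profile at no more than one time, and all intermediate words are close to $v$. Consequently
\[
|\bar F(v_k)-\bar F(v_{k-1})|^2\lesssim A^*(v_k),\qquad A^*(v):=\sum_{v'\text{ close to }v}A(v').
\]
Moreover $\sum\rho A^*\lesssim\sum\rho A\lesssim\cE_*$ by Lemma \ref{spin}. The Cauchy--Schwarz inequality and \eqref{flow} now give
\[
2\rho_x\sum_{w_0=x}\rho(w)|\bar F(w)-\bar F_x|^2=\sum_{y,y'}\rho(y)\rho(y')|\bar F(y)-\bar F(y')|^2\lesssim\cE_*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $x,x+1\in I$. The profiles with $w_{-1}=w_0=w_1=x$ have total weight $p(x,x)^2p^{L-2}(x,x)\geq\rho_x/4$, since $p$ has positive spectrum. For such a profile, let $w^+$ be obtained by raising $w_0$ to $x+1$. The map $w\mapsto w^+$ is injective, $\rho(w)\leq L^2\rho(w^+)$, and
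\[
|\bar F_x-\bar F_{x+1}|^2\leq3|\bar F_x-\bar F(w)|^2+3A(w)+3|\bar F(w^+)-\bar F_{x+1}|^2.
\]
We multiply by $\rho(w)$ and sum. Lemma \ref{spin}, Proposition \ref{bridge} and \eqref{rhox} yield
\[
|\bar F_x-\bar F_{x+1}|^2\lesssim\frac{\cE_*}{\rho_x}\Big(\frac1{\rho_x}+1+\frac1{\rho_{x+1}}\Big)\lesssim g_I^{-2}\cE_*.
\]
Fix $x_0\in I$ and put $c=\bar F_{x_0}$. Summing along $I$, and using Lemma \ref{spin} and Proposition \ref{bridge} again, we get
\[
\sum_{w_0\in I}\rho(w)\,\E|F(w,\sigma)-c|^2\lesssim g_I^{-2}\cE_*.
\]
By \eqref{rhox}, the profiles with $w_0\notin I$ have total weight at most $2\cZ g(I^c)$. Lemma \ref{reg} therefore gives
\[
\Var_\mu(F)\leq\mu(|F-c|^2)\leq L^Cg_I^{-2}\big(\cE(F)+e^{-N^3}\big)+C\big(g(I^c)+\beta^{-5}\big).
\]
Finally, $L^Cg_I^{-2}e^{-N^3}\leq\beta^{-5}$, because $g_I\geq e^{-10N\log N}$ and $\beta\leq L\leq e^N$.
\end{proof}

\section{Bottleneck analysis and proof of the main theorems}\label{s5}

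Theorem \ref{t1} is a weak Poincar\'e inequality in the sense of \cite{RW}. We first turn it into a convergence estimate involving $\Delta$.

\begin{lemma}\label{mix}
Assume that $g(x)\leq2N^2\pi(x)+e^{-N^2}$ for all $x$. If $t\geq L^C\Delta^{-2}$, then $\Var_\mu(\T^tF)=O(\beta^{-5})$ for all $F:\Omega\to[-1,1]$.
\end{lemma}

\begin{proof}
Put $\eta=\beta^{-6}$ and $I=\{x:\pi([0,x])\geq\eta,\ \pi([x,n])\geq\eta\}$. This is a nonempty interval with $\pi(I^c)\leq2\eta$, so $g(I^c)=O(\beta^{-5})$. Let $x\in I$. If $\pi(x)<\eta/2$, then $\pi((x,n])\geq\eta/2$, and \eqref{cond} applied to the indicator of $[0,x]$ gives $\Delta\eta^2/2\leq c_x\leq3N^2\pi(x)$. Since $\Delta\leq4N^2$, we have $\pi(x)\gtrsim\Delta$ in either case. Hence $g_I\gtrsim\Delta$.

The spectrum of $\T$ lies in $[0,1]$, and its Dirichlet form dominates $\cE$. So $\cE(\T^tF)\leq\max_{0\leq\lambda\leq1}\lambda^{2t}(1-\lambda)\leq1/t$. It remains to apply Theorem \ref{t1} to $\T^tF$.
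\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Hypothesis \ref{h2} gives $g\leq(1+N^2)\pi+e^{-\beta/N}$. If $\nu\leq3\mu$, then $|\nu(\T^tF)-\mu(F)|\leq3\Var_\mu(\T^tF)^{1/2}$. The upper bound thus follows from Lemma \ref{mix}. We prove the lower bound in three steps.

\medskip
\textbf{Step 1: the barrier.} The function $h=\psi_1/\psi$ has variance $1$ under $\pi$. Expanding it in indicators of half-lines, we get
\[
1\leq\sum_x|h(x+1)-h(x)|\,\big(\pi([0,x])\,\pi((x,n])\big)^{1/2}.
\]
Fix $x$ for which the summand is at least $1/n$. Since $|h|\leq N$, both $\pi([0,x])$ and $\pi((x,n])$ are at least $1/(4N^4)$. Since also $|h(x+1)-h(x)|\geq2/n$, \eqref{cond} gives
\begin{equation}\label{top}
c_x\leq N^2\Delta/4,\qquad\pi(x)\leq N^7\Delta.
\end{equation}
In particular, $e^{-\beta}\leq\Delta^2$ by \eqref{psi}.

\medskip
\textbf{Step 2: the two wells.} Let $S$ be the set of loops with $|z_t|\leq x$ for more than half of the times. Put $W=e^{-\eps H_0}$, and let $\chi$ be the indicator of $\{|z|\leq x\}$. We have $W\geq1-\eps H_0$ as operators, and $\langle\chi\psi,H_0\chi\psi\rangle=c_x$. Testing $\chi W\chi$ on $\chi\psi$ gives
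\[
m_0(S)\geq\Tr(\chi W\chi)^L\geq\Big(1-\frac{\eps c_x}{\pi([0,x])}\Big)^L\geq1-\beta N^6\Delta\geq\frac9{10}.
\]
The same bound holds for $S^c$, with $1-\chi$ in place of $\chi$. As $\cZ\leq2+ne^{-\beta/N}$, Lemma \ref{comp} shows that $\mu(S)$ and $\mu(S^c)$ are at least $2/5$.

\medskip
\textbf{Step 3: the flux.} One step of $\T$ changes each $|z_t|$ by at most one. A transition from $S$ to $S^c$ must therefore start in the set $B$ of loops for which $x$ is a median of $(|z_t|)_t$.

Call a step of a loop \emph{marked} if $x$ lies between $|z_t|$ and $|z_{t+1}|$, endpoints included. Along a run of unmarked steps, $|z_t|$ stays strictly on one side of $x$. For a loop in $B$, such a run covers at most $L/2$ times. So the loop has two marked steps at cyclic distance at least $L/5$. Let $W_*$ be the matrix obtained from $W$ by keeping only the entries of marked steps. Then
\[
m_0(B)\leq L^2\max_{k,l\geq L/8}\Tr\big(W_*W^kW_*W^l\big).
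\]
For $k\geq L/8$, we separate $\psi_0$ and $\psi_1$ in the spectral decomposition of $W^k$. Hypothesis \ref{h2}, Lemma \ref{coal} and \eqref{psi} give
\[
W^k(z,z')\leq(1+N^2)\psi(z)\psi(z')+e^{-N^4}\leq2N^2\psi(z)\psi(z').
\]
Hence $m_0(B)\lesssim\langle\psi,W_*\psi\rangle^2$. A marked step has an endpoint of weight $x$, or else it changes the value of $\chi$. Since $W\psi=\psi$, \eqref{top} yields
\[
\langle\psi,W_*\psi\rangle\leq2\pi(x)+2\langle\chi\psi,(1-W)\chi\psi\rangle\leq2\pi(x)+2\eps c_x\lesssim\Delta.
\]
By Lemma \ref{comp} i) and ii), we conclude that $\mu(B)\lesssim\Delta^2+e^{-\beta}\lesssim\Delta^2$.

Now start from $\nu=\mu(\,\cdot\mid S)\leq3\mu$. The law of the chain is at most $3\mu$ at all times, so $\nu\T^t(S^c)\leq3t\mu(B)$. At $t=t_{\rm mix}$ the left side is at least $2/5-1/4$. This gives $t_{\rm mix}\gtrsim\Delta^{-2}$.
\end{proof}

\begin{remark}\label{res}
Assume only the first two conditions of Hypothesis \ref{h2}, and put $h_\pm=\max(\pm h)$. In the symmetric sector, $e^{-\tau H_0}$ has nonnegative entries. Hence, for all $x$ and $x'$,
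\[
0\leq\sqrt{\pi(x)\pi(x')}\,\big(1+e^{-\tau\Delta}h(x)h(x')\big)+e^{-\tau/N}.
\]
Taking $\tau=N^4$ and using \eqref{psi}, we get $h_+h_-\leq2$. So the third condition holds as soon as $h_+=h_-$. This is the case if $f(x)=f(n-x)$, since $\psi_1$ changes sign exactly once and is therefore odd under the reflection. It is also the case at some point of any continuous family along which $h_+/h_-$ passes from one side of $1$ to the other, as in an avoided crossing.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t3}]
As in \cite{CH}, each stage provides a warm start for the next. Hypothesis \ref{h1} holds for $H(s)$ whenever $s\leq1-1/N$. The condition $\beta\Delta(s)\geq N^2$ gives $g\leq\pi+e^{-N^2}$ and $\Delta(s)\gtrsim1$. So Lemma \ref{mix} applies with $t\geq L^C$.

Let $s=s_{k-1}$, $s'=s_k$ and $\delta=s'-s\leq(\beta N^5)^{-1}$. The function $\log\tanh(\eps(1-s))$ is decreasing, and its derivative is at most $N$ in absolute value. By \eqref{mu},
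\[
\frac{\mu_s(z)}{\mu_{s'}(z)}\leq\exp\big(2\delta\beta N+\delta NJ(z)\big)\leq2\qquad\text{if }J(z)\leq J_0.
\]
Moreover, $\mu_s(J>J_0)=O(e^{-\beta})$ by Lemma \ref{comp}. Hence, for $|F|\leq1$,
\[
|\mu_s(\T_{s'}^tF)-\mu_{s'}(F)|\leq2\Var_{\mu_{s'}}(\T_{s'}^tF)^{1/2}+O(e^{-\beta})=O(\beta^{-5/2}).
\]
Markov kernels contract total variation, so these errors add up. After stage $k$, the law of the loop is within $O(r\beta^{-5/2})=O(1/\beta)$ of $\mu_{s_k}$.

Finally, the marginal of $m_0$ at time $0$ is $e^{-\beta H_0}(z,z)\geq\psi(z)^2$, and $\cZ\leq1+ne^{-N^2}$. By Lemma \ref{comp} iii), the marginal of $\mu_{s_k}$ is within $O(\beta^{-5})$ of $\psi_{0,s_k}^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Take $N=\lceil\max(N_0,n,\|f\|_\infty,1+20n/\Delta_*)\rceil$, $\beta=N^{12}$ and $L=\beta^8$. Theorem \ref{t3} applies, and the total number of steps is at most $N^C$. Let $\langle f\rangle$ be the mean of $f$ in the ground state at $s=1-1/N$. Then
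\[
s\langle f\rangle-(1-s)n\leq E_0\leq s\min f,
\]
so $\langle f\rangle-\min f\leq n/(N-1)\leq\Delta_*/20$. Every other value of $f$ exceeds $\min f$ by at least $\Delta(1)\geq\Delta_*$. By Markov's inequality, the output fails to be a minimizer with probability at most $1/20+C/\beta\leq1/10$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} E. Andriyash and M. H. Amin, \emph{Can quantum Monte Carlo simulate quantum annealing?}, arXiv:1703.09277.

\bibitem{Be} T. Bergamaschi, \emph{Simulated quantum annealing is efficient on the spike Hamiltonian}, arXiv:2011.15094.

\bibitem{BvD} L. T. Brady and W. van Dam, \emph{Quantum Monte Carlo simulations of tunneling in quantum adiabatic optimization}, Phys. Rev. A \textbf{93} (2016), 032304.

\bibitem{BC} S. Bravyi, L. Caha, R. Movassagh, D. Nagaj and P. Shor, \emph{Criticality without frustration for quantum spin-1 chains}, Phys. Rev. Lett. \textbf{109} (2012), 207202.

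\bibitem{CS} A. Caraceni and A. Stauffer, \emph{Polynomial mixing time of edge flips on quadrangulations}, Probab. Theory Related Fields \textbf{176} (2020), 35--76.

\bibitem{CH} E. Crosson and A. W. Harrow, \emph{Simulated quantum annealing can be exponentially faster than classical simulated annealing}, Proc. 57th FOCS (2016), 714--723.

\bibitem{FGG} E. Farhi, J. Goldstone and S. Gutmann, \emph{Quantum adiabatic evolution algorithms versus simulated annealing}, arXiv:quant-ph/0201031.

\bibitem{Fl} W. Fleurat, \emph{Growing conditioned BGW trees with log-concave offspring distributions}, arXiv:2411.03065.

\bibitem{Ha} M. B. Hastings, \emph{Obstructions to classically simulating the quantum adiabatic algorithm}, with an appendix by M. H. Freedman, Quantum Inf. Comput. \textbf{13} (2013), 1038--1076.

\bibitem{Is} S. V. Isakov, G. Mazzola, V. N. Smelyanskiy, Z. Jiang, S. Boixo, H. Neven and M. Troyer, \emph{Understanding quantum tunneling through quantum Monte Carlo simulations}, Phys. Rev. Lett. \textbf{117} (2016), 180402.

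\bibitem{Ji} Z. Jiang, V. N. Smelyanskiy, S. V. Isakov, S. Boixo, G. Mazzola, M. Troyer and H. Neven, \emph{Scaling analysis and instantons for thermally assisted tunneling and quantum Monte Carlo simulations}, Phys. Rev. A \textbf{95} (2017), 012322.

\bibitem{LW} M. Luczak and P. Winkler, \emph{Building uniformly random subtrees}, Random Structures Algorithms \textbf{24} (2004), 420--443.

\bibitem{PW} J. G. Propp and D. B. Wilson, \emph{Exact sampling with coupled Markov chains and applications to statistical mechanics}, Random Structures Algorithms \textbf{9} (1996), 223--252.

\bibitem{Re} B. W. Reichardt, \emph{The quantum adiabatic optimization algorithm and local minima}, Proc. 36th STOC (2004), 502--510.

\bibitem{RW} M. R\"ockner and F.-Y. Wang, \emph{Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups}, J. Funct. Anal. \textbf{185} (2001), 564--603.

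\bibitem{Sh} J. Shen, D. Herman, G. Ozgul, A. Seshadri, J. L. Kim, S. H. Sureshbabu, S. Chakrabarti and N. Kumar, \emph{From quantum tunneling to classical optimization through instantons}, arXiv:2610.06797.

\bibitem{St} J. M. Steele, \emph{An Efron--Stein inequality for nonsymmetric statistics}, Ann. Statist. \textbf{14} (1986), 753--758.

\bibitem{Su} M. Suzuki, \emph{Relationship between $d$-dimensional quantal spin systems and $(d+1)$-dimensional Ising systems}, Progr. Theoret. Phys. \textbf{56} (1976), 1454--1469.

\bibitem{Wi} D. Williams, \emph{Path decomposition and continuity of local time for one-dimensional diffusions, I}, Proc. London Math. Soc. \textbf{28} (1974), 738--768.

\end{thebibliography}
\end{document}
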